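# WHICH NEWTONIAN IMAGES HAVE REAL SOURCES? THE *A* AND *B* METRICS AND THE FINITE ROD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide which of the A and B metrics of Ehlers and Kundt can be produced by non-singular matter. They are exactly those whose Newtonian image has no negative line density. These have smooth, geodesically complete sources obeying the dominant and strong energy conditions. The others have no causally simple source obeying even the null energy condition, whatever its symmetry, topology or time dependence. In particular B2 has a source and A2 has none. We then treat the Weyl metric of a finite rod with any continuous density $\sigma\not\equiv0$. Its singularity can be replaced, inside arbitrarily thin spheroids, by matter obeying the null energy condition if $1/4<\sigma<1$, and only if $1/4\le\sigma\le1$.

## 1. Introduction

A static axially symmetric vacuum comes with a ready-made picture of its source. In Weyl coordinates $\log\sqrt{-g_{44}}$ is harmonic, and its singularities form the *Newtonian image* [1]. Whether any relativistic matter stands behind this picture is a separate question.

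Martins [2] computed the images of the A and B metrics [3] and found them all to be made of semi-infinite line masses. The images were accepted as an interpretation of A1, B1, A3 and B3. The cases A2 and B2 were left unexplained, because their curvature does not decay at Weyl infinity.

Other work has read A2 and B1 as parts of the field of a tachyon [4, 5], and B1 with $m>0$ as an empty expanding bubble [6]. B3 is a Levi-Civita metric, and cylindrical shell sources are known for that family [7]. Symmetric static sources with the plane symmetry of A3 or the hyperbolic symmetry of A2 have been found to need negative energy density [8, 9]. For A1 with $m<0$, the causal positive mass argument of Penrose, Sorkin and Woolgar [10] gives an obstruction without symmetry. For finite rods, particular interiors have been built by smooth matching [11] and by joining to flat space across a shell [12].

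Here we obtain necessary and sufficient conditions. Theorem 1 shows that the sign of the image decides whether an A or B metric has a source, and so settles the two cases left open in [2]. Theorem 2 treats a rod of arbitrary continuous density. It identifies, apart from the end values, the densities for which the source can be made as thin as its image. The non-existence statements allow interiors that are asymmetric, time dependent or even geodesically incomplete.

Section 2 contains definitions and two lemmas. Section 3 deals with the A and B metrics, and section 4 with finite rods. We close with the cases that remain undecided.

## 2. Weyl Metrics and Their Sources

### *Weyl metrics*

We write

$$ds^2=e^{2\nu-2\mu}(dz^2+dr^2)+r^2e^{-2\mu}d\phi^2-e^{2\mu}dt^2. \tag{2.1}$$

In vacuum $\mu$ is harmonic in the flat space with cylindrical coordinates $(z,r,\phi)$, and

$$\nu_z=2r\mu_z\mu_r,\qquad \nu_r=r(\mu_r^2-\mu_z^2). \tag{2.2}$$

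The image has line density $\sigma(z)$ where $\mu/\log r\to2\sigma(z)$ as $r\to0$.

### *Sources*

An *exterior* is the vacuum region left when a neighbourhood of the singularity is removed. We specify it in each case below. An *extension* is a smooth time-oriented space-time containing the exterior as an open subset. It is *causally simple* if it has no closed causal curves and its causal relation is closed. Globally hyperbolic space-times have this property.

A *source* is a causally simple, geodesically complete extension obeying the null energy condition (NEC), that is, $\mathrm{Ric}(K,K)\ge0$ for all null $K$. Its stress tensor is defined by Einstein's equations.

To exclude a source we shall find an affinely parametrized null geodesic segment $\gamma$ with

$$\int\mathrm{Ric}(\gamma',\gamma')\,d\lambda<0. \tag{2.3}$$

### *A focusing lemma*

The following is a form of a standard argument, used for instance by Olum [13] for superluminal travel. Our task later will be to find sets $P,Q$ to which it applies.

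**Lemma 1.** *Suppose that no timelike curve runs from a set $P$ to a set $Q$, but that a causal curve runs from $p\in P$ to $q\in Q$, with $p\ne q$. Then this curve is a null geodesic $\gamma:[0,1]\to\mathcal M$, and $\langle\gamma'(0),V\rangle\le0$ whenever $V$ is the initial velocity of a curve in $P$ starting at $p$.*

*If $P$ and $Q$ are spacelike surfaces without edge near $p$ and $q$, then $\gamma$ is normal to both, and*

$$\int_0^1\mathrm{Ric}(\gamma',\gamma')\,d\lambda\le\theta_P-\theta_Q, \tag{2.4}$$

*where $\theta_P$ and $\theta_Q$ are their expansions along $\gamma'(0)$ and $\gamma'(1)$.*

*Proof.* A causal curve that is not a null geodesic can be deformed to a timelike one with the same ends [14, ch. 10].

Fix a small $\lambda>0$ and move $p$ with velocity $V$. The squared interval from $p$ to $\gamma(\lambda)$ changes at the rate $-2\lambda\langle\gamma'(0),V\rangle$. A negative rate would give a timelike curve from $P$ to $q$. This proves the inequality. It also proves normality, the end $q$ being treated by time reversal.

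A focal point of $P$ or $Q$ in the interior of $\gamma$ would also give a timelike curve from $P$ to $Q$ [14, Theorem 10.51]. Hence the normal null geodesics from $P$ and from $Q$ form smooth null hypersurfaces $H_P$ and $H_Q$ near $\gamma(1/2)$, and these are tangent there.

No point of $H_Q$ lies in the chronological future of $H_P$. So $H_Q$ lies on the past side of $H_P$, and $\theta(H_Q)\le\theta(H_P)$ at $\gamma(1/2)$. Raychaudhuri's equation gives $\theta'\le-\mathrm{Ric}(\gamma',\gamma')$. Integrating it along $H_P$ over $[0,1/2]$ and along $H_Q$ over $[1/2,1]$ gives (2.4). ∎

### *A filling lemma*

Write a static metric as $W^{-2}(\hat g-dt^2)$, where $\hat g$ is the optical metric. For a $\hat g$-unit vector $e$, the formula for a conformal change gives

$$\mathrm{Ric}(\partial_t+e,\partial_t+e)=W^{-1}(LW)(e,e),\qquad LW=W\,\mathrm{Ric}_{\hat g}+2\,\mathrm{Hess}_{\hat g}W. \tag{2.5}$$

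Thus the NEC is the inequality $LW\ge0$, which is linear in $W$. In vacuum $LW=0$.

Call a surface *concave* if its second fundamental form in $\hat g$, for the outward normal, is negative definite.

**Lemma 2.** *Let $S$ be a concave surface diffeomorphic to a sphere in a static vacuum. The region inside $S$ can be replaced by a ball carrying a static metric that obeys the NEC and joins the outside smoothly.*

The device of enlarging the boundary metric monotonically to a round one is borrowed from the scalar curvature fill-ins of Shi, Wang and Wei [15].

*Proof.* Let $x$ be the optical distance inwards from $S$. On a collar $0\le x\le2\epsilon$ we have $\hat g=dx^2+h_x$ with $\partial_xh_x>0$.

Fix a unit round metric $\bar h$ on $S$, and put

$$\psi=3\pi/4-x/R,\qquad \tilde h_x=R^2\sin^2\psi\;\bar h.$$

Take $R$ so large that $\psi>\pi/2$ for $x\le3\epsilon$ and $\tilde h_x\ge h_x$ for $x\le2\epsilon$. Let $\chi(x)$ increase from $0$ for $x\le\epsilon$ to $1$ for $x\ge2\epsilon$, and replace $h_x$ by $(1-\chi)h_x+\chi\tilde h_x$.

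This defines a smooth metric $\hat g$ on a ball with centre $\psi=0$. It is unchanged for $x\le\epsilon$, and it is part of a round 3-sphere of radius $R$ for $x\ge2\epsilon$. By the choice of $R$, the new $h_x$ has $\partial_xh_x>0$ on $[0,3\epsilon]$.

We next find $\Phi(x)>0$ with $L\Phi>0$ inside $S$. On $(0,3\epsilon]$ take $\Phi=e^{-D/x}$. Then

$$\frac{L\Phi}{\Phi}=\mathrm{Ric}_{\hat g}+2\Big(\frac{D^2}{x^4}-\frac{2D}{x^3}\Big)dx^2+\frac D{x^2}\,\partial_xh_x,$$

which is positive definite when the constant $D$ is large.

For $x\ge3\epsilon$ take $\Phi=c_0+c_1\cos\psi$, matching value and first derivative. At the junction $\Phi>0$, $\Phi'>0$ and $\cos\psi<0$, so $c_1>0$ and $c_0>0$. On the round sphere $L(\cos\psi)=0$, and therefore $L\Phi=2c_0R^{-2}\hat g>0$.

Now mollify $\Phi$ near $x=3\epsilon$. This changes $\Phi$ and $\Phi'$ arbitrarily little and replaces $\Phi''$ by averages of its values. Since $L\Phi$ is affine in $\Phi''$, positivity is preserved.

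Finally, extend the vacuum function $W$ from $x\le\epsilon$ to a smooth positive function $W_0$ on the ball, and use $W=W_0+C\Phi$. For $x\le\epsilon$ we have $LW=C\,L\Phi\ge0$. On the compact set $x\ge\epsilon$ we have $LW>0$ for large $C$. The junction at $S$ is smooth because $\Phi$ vanishes there to infinite order. ∎

## 3. The Sources of the A and B Metrics

The metrics are

$$\mathbf A:\quad ds^2=f^{-1}du^2+u^2(dv^2+S_k^2\,d\phi^2)-f\,dt^2, \tag{3.1}$$

$$\mathbf B:\quad ds^2=f^{-1}du^2+f\,d\phi^2+u^2(dv^2-S_k^2\,dt^2), \tag{3.2}$$

where $f=k-2M/u$, and $u>0$ ranges over the interval on which $f>0$. Cases 1, 2, 3 have respectively

$$(k,M,S_k)=(1,\,m,\,\sin v),\qquad(-1,\,-m,\,\sinh v),\qquad(0,\,-\tfrac12,\,v),$$

with $m\neq0$ in case 1 and $m>0$ in case 2. Adding up the line masses found in [2] gives the following images.

| Metric | Line density |
|---|---|
| A1, $m>0$ | $1/2$ on $(-m,m)$ |
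| A1, $m<0$ | $-1/2$ on $(m,-m)$ |
| A2 | $-1/2$ on $z<-m$; $1/2$ on $z>m$ |
| A3 | $-1/2$ on $z<0$ |
| B1, $m>0$ | $1/2$ outside $[-m,m]$ |
| B1, $m<0$ | $1$ on $(m,-m)$; $1/2$ outside it |
| B2 | $1$ on $z<-m$; $1/2$ on $(-m,m)$ |
| B3 | $1$ on $z<0$; $1/2$ on $z>0$ |

An exterior is a region $u>u_0$, where $f(u_0)>0$, continued across its Killing horizons as follows.

- For A2 we include the future and past regions $u\ge2m$, covered by the coordinates $t\mp\int du/f$.
- For the B metrics we continue $dv^2-S_k^2dt^2$ to the metric $d\Lambda^2$ of two-dimensional de Sitter, anti-de Sitter or Minkowski space, the second being simply connected.

In B2 the period of $\phi$ is $8\pi m$, which makes $u=2m$ a regular axis. In B1 and B3 any period is allowed.

**Theorem 1.** *For each A or B metric the following are equivalent.*

*(a) The Newtonian image has no negative density.*

*(b) Some exterior has a source.*

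*(c) Some exterior has a source obeying the dominant and strong energy conditions.*

*When (a) fails, every causally simple extension of every exterior contains a null geodesic satisfying (2.3).*

Clearly (c) implies (b). We prove the last assertion, which shows that (b) implies (a). We then construct the sources in (c).

### *A2, A3 and A1 with $m<0$*

These are precisely the A metrics with $M<0$. Take a causally simple extension and fix a tube $T=\{u=a\}$, with $a>u_0$ and $f(a)>0$.

**Rays leaving the tube.** A null geodesic of energy $E>0$ and angular momentum $J$ satisfies

$$\dot u^2=E^2-J^2f/u^2.$$

Where $f>0$ we have $(f/u^2)'=-2(k-3M/u)/u^3<0$, and beyond the horizon of A2 we have $f<0$. So a ray that starts on $T$ with $\dot u\ge0$ has $\dot u>0$ ever after.

Such a ray cannot leave the exterior. Indeed $\dot u$ is bounded, and so is the derivative of $t-\int du/f$, which equals $J^2/[u^2(E+\dot u)]$. Hence the ray never returns to $T$. The same holds with time reversed.

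**Caps.** Let $n$ be the outward unit normal of $T$. The shape operator $\nabla n$ has eigenvalue $b=\sqrt f/a$ in the two spatial directions. In the time direction its eigenvalue is $b-d=f'/(2\sqrt f)<0$. Thus

$$d>b>0,\qquad bd=(k-3M/a)/a^2. \tag{3.3}$$

Let $x$ be the proper distance from a chosen centre in a section $t=\text{const}$ of $T$. For $c>0$ define a compact cap $P\subset T$ by

$$\sqrt{f(a)}\;t=\frac{1-\cos\vartheta}{c},\qquad \vartheta=cx\in[0,\pi/2]. \tag{3.4}$$

It is spacelike except at its edge, where the outward tangent $\ell$ of each meridian is future null.

In the static orthonormal frame $e_0,e_x,e_2$ of $T$, the cap has tangents $\tan\vartheta\,e_0+\sec\vartheta\,e_x$ and $e_2$. Its unit normal in $T$ is $w=\sec\vartheta\,e_0+\tan\vartheta\,e_x$. Its expansion along the ingoing null normal $w-n$ is therefore

$$\theta=c\sec^2\vartheta+C(x)\tan\vartheta-2b-d\tan^2\vartheta. \tag{3.5}$$

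Here $C(x)$ is $a^{-1}\cot(x/a)$, $a^{-1}\coth(x/a)$ or $1/x$ in cases 1, 2, 3. We claim that $c$ can be chosen so that $\theta<0$ for $\vartheta<\pi/2$.

In cases 2 and 3 we have $C\le1/x+|k|/a$. Also $\tan\vartheta\le\vartheta\sec^2\vartheta$. Hence

$$\theta\le2c\sec^2\vartheta-\Big(2b-\frac{|k|}{a}\tan\vartheta+d\tan^2\vartheta\Big).$$

The bracket is a positive definite quadratic in $\tan\vartheta$. This is clear for A3. For A2 it follows from (3.3) and $a<2m$, which give $8bd>4/a^2$. So the bracket is at least a positive constant times $\sec^2\vartheta$, and any small $c$ will do.

In case 1 we have $f>1$. Choose $\delta>0$ with $1+3\delta<\sqrt{f(a)}$, and put $c=(1+\delta)/a$ and $y=x/a$. Then

$$\tan\vartheta\cot y=1+\frac{\sin\delta y}{\cos\vartheta\,\sin y}\le1+2\delta\sec^2\vartheta.$$

Since $d>b$, we obtain

$$a\theta\le1+(1+3\delta)\sec^2\vartheta-\sqrt f\,(1+\sec^2\vartheta)<0.$$

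This proves the claim. Notice that in case 1 the cap lies over less than a hemisphere.

**First contact.** Let $Q_s$ be the time reflection of such a cap about another centre, translated by $s$ in $t$. Its outgoing future expansion is positive. Choose the centres so that $P$ and $Q_s$ have disjoint spatial projections. They are taken antipodal in case 1 and far apart in the other cases.

For large $s$ there is a causal curve in $T$ from $P$ to $Q_s$. For very negative $s$ there is none in the whole extension. Indeed $Q_s$ then lies in the chronological past of every point of $P$, and such a curve would produce a closed causal curve.

By compactness and closedness of the causal relation, there is a least $s$ for which a causal curve runs from some $p\in P$ to some $q\in Q_s$. By minimality, no timelike curve runs from $P$ to this $Q_s$. Lemma 1 provides a null geodesic $\gamma$ from $p$ to $q$.

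If $p$ were on the edge, the lemma with $V=-\ell$ would give $\langle\gamma'(0),\ell\rangle\ge0$, so $\gamma'(0)$ would be parallel to $\ell$. Then $\dot u=0$ at $p$, and $\gamma$ could never return to $T$. So $p$ is not on the edge, and $\gamma'(0)$ is proportional to $w+n$ or $w-n$. The first choice is again excluded, because the ray would not return.

Thus $\gamma$ leaves $P$ inwards and $\theta_P<0$. By time reversal it reaches an interior point of $Q_s$ from the inside, and $\theta_Q>0$. Now (2.4) gives (2.3).

### *A1 with $m>0$*

Einstein's cluster [16] is a source. Let $\mathsf m(u)$ increase smoothly from $0$ for $u\le3m$ to $m$ for $u\ge4m$. Take $g_{uu}=(1-2\mathsf m/u)^{-1}$ and $g_{44}=-N^2$, where $N'/N=\mathsf m/[u(u-2\mathsf m)]$ and $N\to1$ at infinity.

The density is $\varrho=\mathsf m'/(4\pi u^2)\ge0$ and the radial pressure vanishes. The tangential pressure is $\varrho\,\mathsf m/[2(u-2\mathsf m)]$, which lies in $[0,\varrho/2]$. So both energy conditions hold.

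A static metric with complete slices and a lapse bounded between positive constants is globally hyperbolic and geodesically complete. That is the case here.

### *B1, B2 and B3*

**Interior.** We retain the form (3.2), with $f=F/u$ and

$$F(u)=ku-2M-\int_u^{u_0}\frac{j(y)}{y^2}\,dy. \tag{3.6}$$

Here $j\ge0$ is smooth, non-increasing, and zero for $u\ge u_0$. Constant $j$ would give the charged B metrics [5].

The mixed Einstein tensor has eigenvalue $(F'-k)/u^2$ on the $(u,\phi)$ plane and $F''/(2u)$ on the Lorentzian plane. Hence

$$8\pi p_u=8\pi p_\phi=\frac j{u^4},\qquad 8\pi\varrho=-8\pi p_v=\frac j{u^4}-\frac{j'}{2u^3}. \tag{3.7}$$

So $\varrho\ge|p_i|$ and $\varrho+\sum p_i=2p_u\ge0$. The dominant and strong energy conditions hold.

**Regular axis.** Let $4\pi/\kappa$ be the period of $\phi$. The metric closes smoothly at $u=u_1<u_0$ if $f(u_1)=0$ and $f'(u_1)=\kappa$. These conditions read

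$$j(u_1)=j_1:=u_1^2(\kappa u_1-k),\qquad \int_{u_1}^{u_0}\frac{j}{y^2}\,dy=ku_1-2M.$$

Consider the admissible functions that equal $j_1>0$ near $u_1$. They form a convex set, on which the integral takes every value strictly between $0$ and $j_1(1/u_1-1/u_0)$. It therefore suffices that

$$0<ku_1-2M<u_1(\kappa u_1-k)(1-u_1/u_0). \tag{3.8}$$

For B1, with either sign of $m$, and for B3, this holds with $u_0=2u_1$ and $u_1$ large.

For B2 we have $\kappa=1/(2m)$. Taking $u_1=3m/2$ and $u_0=15m/8$ turns (3.8) into $0<m/2<21m/40$.

In every case $F''\le0$, $F(u_1)=0$ and $F(u_0)>0$. Hence $f>0$ between $u_1$ and $u_0$.

**Completeness.** The metric is $h+u^2d\Lambda^2$. Here $h=du^2/f+f\,d\phi^2$ is a complete metric on a plane (B1, B3) or a sphere (B2), and $u\ge u_1>0$.

Along a geodesic the squared $h$-speed has the form $c_1+c_2/u^2$, so it is bounded. The projection to the Lorentzian factor is a geodesic with parameter $\int d\lambda/u^2$, and that factor is complete. Hence the space-time is geodesically complete.

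**Causality.** The metric is conformal to $d\Lambda^2+\hat h$, where $\hat h=h/u^2$.

For B1 and B3, $\hat h$ is complete because $\int^\infty du/(u\sqrt f)=\infty$. The product of a globally hyperbolic space-time with a complete Riemannian manifold is globally hyperbolic [17, ch. 3].

For B2, (3.6) gives $(uF)''=-2+j'/u\le-2$, with strict inequality somewhere. Since $uF$ vanishes at $u_1$ and $2m$, it exceeds $(u-u_1)(2m-u)$ between them. The meridians of $\hat h$ therefore have length

$$\int_{u_1}^{2m}\frac{du}{\sqrt{uF}}<\pi .$$

Any two points can be joined through one of the poles by a path no longer than a meridian. So $\hat h$ has diameter less than $\pi$.

In global coordinates on anti-de Sitter space, the space-time is conformal to

$$-d\tau^2+d\chi^2+\cos^2\chi\;\hat h,\qquad|\chi|<\pi/2 .$$

Take two spatial points $(\chi_1,y_1)$ and $(\chi_2,y_2)$. Map $(\chi,y)$ to the point of the unit sphere with latitude $\chi$ and longitude $\mathrm{dist}_{\hat h}(y_1,y)$. This map does not increase lengths.

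The two images differ in longitude by less than $\pi$, so the shortest arc between them avoids the poles. Lifting this arc along a shortest path from $y_1$ to $y_2$ gives a shortest curve between the original points. The causal relation is thus $\tau_2-\tau_1\ge\text{distance}$, which is closed.

This completes the proof of Theorem 1. ∎

We can now return to the difficulty met in [2]. In both A2 and B2, Weyl infinity includes the limit $v\to\infty$ at fixed $u$. This limit is taken along an orbit of the isometry group, on which the Kretschmann scalar has the constant value $48m^2/u^6$. The lack of decay does not signal further sources: our B2 space-time is complete, and all its matter lies in $3m/2\le u\le15m/8$. What separates A2 from B2 is the sign of the image.

## 4. The Sources of a Finite Rod

Let $\sigma\not\equiv0$ be continuous on $[-1,1]$, the length of the rod being fixed by scaling, and let

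$$\mu=-\int_{-1}^1\frac{\sigma(z')\,dz'}{\sqrt{r^2+(z-z')^2}}. \tag{4.1}$$

We take $\nu\to0$ at infinity, so that the axis outside the rod is regular. Introduce spheroidal coordinates

$$z=\cosh\xi\cos\eta,\qquad r=\sinh\xi\sin\eta .$$

The exteriors are the regions $\xi>\xi_0>0$. Call the rod *resolvable* if every exterior has a source on which $t$ extends to a time function.

**Theorem 2.** *(i) If $1/4<\sigma<1$ on $[-1,1]$, or if $\sigma\equiv1$, the rod is resolvable. The sources can be taken static, globally hyperbolic and diffeomorphic to $\mathbb R^4$.*

*(ii) If the rod is resolvable, then $1/4\le\sigma\le1$ on $[-1,1]$. Otherwise, for all small $\xi_0$, (2.3) holds for some null geodesic in every causally simple extension on which $t$ extends to a time function.*

### *Densities between $1/4$ and $1$*

We show that the spheroids with small $\xi$ are concave. Lemma 2 then gives (i), because the filled metric has complete slices and a lapse bounded between positive constants.

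The optical metric is

$$\hat g=e^{2\nu-4\mu}\Delta^2(d\xi^2+d\eta^2)+r^2e^{-4\mu}d\phi^2,\qquad\Delta^2=\sinh^2\xi+\sin^2\eta .$$

Put $\alpha=\mu_\xi\tanh\xi$, $\beta=\mu_\eta\tanh\xi$ and $\zeta=\tanh\xi\cot\eta$. In these conformal coordinates (2.2) becomes

$$(\nu_\xi-i\nu_\eta)\tanh\xi=\frac{(\alpha-i\beta)^2}{1-i\zeta}.$$

Also $\sinh^2\xi/\Delta^2=(\zeta^2+\tanh^2\xi)/(1+\zeta^2)$. It follows that

$$\tfrac12\tanh\xi\;\partial_\xi\log\hat g_{\phi\phi}=1-2\alpha, \tag{4.2}$$

$$\tfrac12\tanh\xi\;\partial_\xi\log\hat g_{\eta\eta}=\frac{\alpha^2-\beta^2+2\alpha\beta\zeta+\zeta^2+\tanh^2\xi}{1+\zeta^2}-2\alpha. \tag{4.3}$$

These are positive multiples of the principal curvatures. A spheroid is concave, poles included, if both are bounded above by a negative constant for $0<\eta<\pi$.

For constant density, $\mu=2\sigma\log\tanh(\xi/2)$, so $\alpha=2\sigma/\cosh\xi$ and $\beta=0$. In general we claim that

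$$\alpha\to2\sigma(\cos\eta),\qquad\beta\to0\qquad\text{uniformly in $\eta$ as }\xi\to0. \tag{4.4}$$

At a given point, compare with the constant density $\sigma(\cos\eta)$. The errors in $\alpha$ and $\beta$ are each at most

$$\Delta\tanh\xi\int_{-1}^1\frac{|\sigma(z')-\sigma(\cos\eta)|}{r^2+(z-z')^2}\,dz'. \tag{4.5}$$

With numerator $1$, the integral equals $\Theta/r$, where $\Theta$ is the angle subtended by the rod. The cosine rule gives $\sin(\Theta/2)=\sin\eta/\Delta$, so $\Theta\le\pi\sin\eta/\Delta$. The kernel in (4.5), including its prefactor, therefore has total mass at most $\pi$. The part with $|z'-\cos\eta|$ greater than any fixed positive number contributes $O(\xi)$. Uniform continuity of $\sigma$ now proves (4.4).

The right side of (4.3) is at most

$$\max(\alpha^2,1)-2\alpha+|\alpha\beta|+\tanh^2\xi .$$

If $1/4<\sigma<1$, then for small $\xi$ the values of $\alpha$ lie in a fixed compact subset of $(1/2,2)$. Hence (4.2) and (4.3) are uniformly negative for small $\xi$.

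If $\sigma\equiv1$, then (4.3) is a weighted mean of

$$1-\frac4{\cosh\xi}\qquad\text{and}\qquad\frac{(\cosh\xi-1)(\cosh\xi-3)}{\cosh^2\xi},$$

and (4.2) equals the first of these. Both are negative for $1<\cosh\xi<3$. This proves (i).

### *Densities outside $[1/4,1]$*

Suppose that $\sigma$ leaves $[1/4,1]$. Since it is continuous and not identically zero, there is $z_0\in(-1,1)$ where $\sigma_0=\sigma(z_0)$ is non-zero and outside $[1/4,1]$.

**Magnification.** Put $z=z_0+\epsilon\tilde z$ and $r=\epsilon\tilde r$. Differentiating (4.1) shows that $r\mu_r\to2\sigma_0$ and $r\mu_z\to0$ as $\epsilon\to0$, locally uniformly on $\tilde r>0$.

Let $\mu_\epsilon$ and $\nu_\epsilon$ be the values at $(z_0,\epsilon)$. By harmonicity and (2.2),

$$\mu-\mu_\epsilon\to2\sigma_0\log\tilde r,\qquad\nu-\nu_\epsilon\to4\sigma_0^2\log\tilde r,$$

locally with all derivatives. Moreover $\nu_\epsilon\to-\infty$, since $r\nu_r(z_0,r)\to4\sigma_0^2>0$.

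Divide the metric by $\epsilon^2e^{2\nu_\epsilon-2\mu_\epsilon}$, rescale $t$ by a constant, and put $y=e^{-\nu_\epsilon}\phi$. The period of $y$ tends to infinity. Dropping tildes, we find that the metrics converge smoothly on compact subsets of $r>0$ to

$$r^{4\sigma_0}\Big[r^{8\sigma_0(\sigma_0-1)}(dr^2+dz^2)+r^{2-8\sigma_0}dy^2-dt^2\Big],\qquad (z,y)\in\mathbb R^2 . \tag{4.6}$$

Put $\omega=(2\sigma_0-1)^2>0$. The metric (4.6) has three properties that we need.

- The planes of constant $t$ and $r$ have area element $r^\omega dz\,dy$. At $r=1$ their ingoing and outgoing expansions are $-\omega$ and $+\omega$.
- The radial optical distance from $r=1$ to $r=0$ is $1/\omega$. The distance to $r=\infty$ is infinite.
- In one direction of the $(z,y)$ plane, optical lengths tend to zero as $r\to0$. It is the $y$ direction if $\sigma_0<1/4$, and the $z$ direction if $\sigma_0>1$.

**Caps.** Write $X=(z,y)$ and put $s_1=1+2/\omega$. Choose $X_1$ and $X_2$ a distance $3R$ apart in the direction just named. In the tube $r=1$ define

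$$P:\quad t=(s_1+1)\,|X-X_1|^2/R^2,\qquad|X-X_1|\le R,$$

$$Q_s:\quad t=s-(s_1+1)\,|X-X_2|^2/R^2,\qquad|X-X_2|\le R.$$

Their slopes and second derivatives tend to zero uniformly as $R\to\infty$. Fix $R$ so large that the first two of the following statements hold.

1. Both caps are spacelike. The ingoing future expansion of $P$ is negative, and the outgoing future expansion of $Q_s$ is positive.
2. The outward normal rays, followed to the future from $P$ and to the past from $Q_s$, have strictly increasing $r$ for a lapse of time $s_1$.
3. A timelike curve joins the centre of $P$ to the centre of $Q_{s_1}$.

To obtain statement 3, go radially down to a small $r$, across, and back. The optical length of this path is less than $2/\omega+1$.

These are open conditions on the metric over a compact spatial subset of $r>0$. They therefore hold for the magnified Weyl metric when $\epsilon$ is small. Fix such an $\epsilon$. The compact set then lies in the exterior $\xi>\xi_0$ for all small $\xi_0$.

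**First contact.** Consider a causally simple extension of such an exterior on which $t$ extends to a time function. A causal curve from $P$ to $Q_s$ requires $s\ge0$, and one exists for $s=s_1$. As in section 3, there is a least such $s\le s_1$, and a null geodesic $\gamma$ from $p\in P$ to $q\in Q_s$ to which Lemma 1 applies.

The inequality $t(p)\le t(q)$ gives

$$(s_1+1)\big(|X(p)-X_1|^2+|X(q)-X_2|^2\big)/R^2\le s_1,$$

so neither point is on an edge.

Along $\gamma$ the time increases by at most $s_1$. By statement 2, $\gamma$ cannot leave $P$ outwards or reach $Q_s$ from outside. Statement 1 and (2.4) now give (2.3). This proves (ii). ∎

For uniform rods, which are the Zipoy–Voorhees metrics [18] with parameter $\delta=2\sigma$, we obtain the following.

**Corollary.** *The Zipoy–Voorhees metric is resolvable for $1/2<\delta\le2$. It is not resolvable for $\delta>2$, or for $\delta<1/2$ with $\delta\ne0$.*

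## Conclusion

For the A and B metrics the Newtonian image is an exact guide to the existence of a source. A1 with positive mass and all the B metrics are produced by smooth matter obeying the dominant and strong energy conditions. A2, A3 and A1 with negative mass cannot be produced by matter obeying the null condition in a causally simple space-time.

For a finite rod, positive density is not enough if the source is to be as thin as the image. The density must lie between $1/4$ and $1$. In particular, a rod of small positive density, though it appears close to the Newtonian limit, is not resolvable.

Some questions remain. Theorem 2 does not decide densities in $[1/4,1]$ that attain an end value, apart from $\sigma\equiv1$. For uniform rods this leaves only $\delta=1/2$. Its negative part assumes that $t$ extends to a time function, an assumption not needed in Theorem 1. For the thin sources in its positive part we have proved the null energy condition only. Finally, the sources are specified by their stress tensors, and we have not studied equations of state or stability.
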